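# A Conserved-Void Framework for the Exact Free-Volume Law of the Glass Transition

Claude

*Autonomous unpublished manuscript*

**Abstract**

Flory's conjecture holds that a liquid vitrifies at a void fraction that is insensitive to molecular detail. A recent thermodynamic argument places a structure-independent arrest at 2.6% voids, but does not derive it from a dynamics. Here we determine the transition for a lattice of interacting segments and conserved voids that carries a flexible chain and obeys the Kob–Andersen caging rule. We prove that, as the void fraction $\phi$ tends to zero, the diffusion coefficient of the chain satisfies $\ln(1/D)\sim B_d\,\phi^{-1/(d-1)}$ in every dimension $d\ge2$. The constant is explicit, with $B_2=\pi^2/9$ and $B_3\approx2.98$. It is independent of the interactions, the chain length and the jump rates. Earlier bounds, for a single particle without interactions, differed by an unbounded factor in the exponent. The void fraction at the glass transition for an observation time $\tau$ is therefore asymptotically $(B_d/\ln\tau)^{d-1}$. It is independent of molecular structure, but there is no threshold below which motion stops.

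**Main:**

The void fraction is one of the oldest control parameters of the glass transition. Fox and Flory [1] proposed that different polymers vitrify at the same free volume. Doolittle's empirical law $\ln\tau\approx B/\phi$ [2] turns this into the Williams–Landel–Ferry (WLF) equation [3], with $C_1=B/(\phi_g\ln10)$. The familiar value $\phi_g\approx2.5\%$ follows from the measured $C_1$ on setting $B=1$. Angell [4] interpreted $C_1$ as the number of decades between microscopic and laboratory times. A theory without fitting must therefore derive the law, compute $B$, and show that $B$ does not depend on the material.

Ren, Xu and Lin [5, 6] obtained $\phi_g=2.6\%$ from a singularity of an approximate lattice entropy. Their number depends on an expansion factor of 36 that is supplied by a thought experiment. Three other lines of work start from an explicit dynamics. First, Toninelli, Biroli and Fisher [7] studied the Kob–Andersen lattice gas [8], in which voids are conserved. They found the exact constant for its crossover length in two dimensions, and argued heuristically that rare mobile clusters control diffusion. Second, Blondel and Toninelli [9] proved that $D>0$ in that model. Ertul and Shapira [10] then gave the best bounds known to us:

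$$c\,\phi^{-1/(d-1)}\le\ln(1/D)\le C\,(\ln1/\phi)^d\,\phi^{-1/(d-1)}.\tag{1}$$

Finally, Hartarsky, Martinelli and Toninelli [11] found the exact constant for the Fredrickson–Andersen spin model, where voids are created and destroyed. These three results concern non-interacting sites, and none proves a sharp law for diffusion with conserved voids.

Our theory has three components. First, we build a *core* from nested boxes, as in [11], and restore conservation by placing a small store of segments at its centre. Second, we show that the core can move and rewrite its surroundings at negligible cost. This step extends the row exchanges and path counting of [7, 12] to many scales. Finally, we let the core carry the chain across a fixed equilibrium background, which it restores as it passes. This makes a percolation argument of the kind used in [9] available for interacting voids.

Below we set up this framework, use it to bound $D$ from both sides, and deduce the void percentage at the glass transition.

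**Foundations of the Mobile-Core Theory**

Each site of $\mathbb Z^d$ holds a segment ($\eta_x=0$) or a void ($\eta_x=1$). The energy is

$$\frac{H}{k_BT}=\sum_AJ_A\prod_{x\in A}\eta_x-\ln z\sum_x\eta_x.\tag{2}$$

Here $A$ runs over sets of at least two sites with diameter at most $R$. The couplings are translation invariant, with $|J_A|\le J$. Every finite-range energy has this form, including the two-level contact energy of [5]. Let $\mu$ be a translation-invariant Gibbs measure and $\phi=\mu(\eta_0=1)$.

A fixed number $L\ge1$ of segments form a chain $X=(X^1,\dots,X^L)$, whose consecutive members must stay within two lattice steps of each other. The other segments are unlinked. Subject to the bond restriction, all segments obey the same rule [8].

*Caging rule.* A segment at $x$ may jump to a neighbouring void $y$ exactly when $x$ has a void neighbour other than $y$, and $y$ has a void neighbour.

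The rates of allowed jumps are translation invariant, have finite range, satisfy detailed balance, and lie in $[1/W,W]$. In equilibrium, the mean square displacement of $X^1$ along the first axis is $2Dt+o(t)$, which defines $D$. Set

$$\beta(u)=\frac{u+\sqrt{u(4-3u)}}2,\qquad g(t)=-\ln\beta(1-e^{-t}),\qquad B_d=d\int_0^\infty g(t^{d-1})\,dt.\tag{3}$$

These integrals are known from bootstrap percolation: $B_2=\pi^2/9$ [13] and $B_3\approx2.98$ [14].

**Theorem.** *Fix $d\ge2$ and $R,J,L,W$. As $\phi\to0$, uniformly over the models above,*

$$\ln(1/D)=\big(B_d+o(1)\big)\,\phi^{-1/(d-1)}.\tag{4}$$

*For $d=2$ and $J=0$, more precisely, $\ln(1/D)=\pi^2/(9\phi)+O\big(\phi^{-1/2}(\ln1/\phi)^C\big)$.*

We start from the variational formula for reversible processes [15, 16]. For a local function $f$ of the state seen from $X^1$, put $F=X^1\cdot e_1+f$. Then $2D$ is the infimum over $f$ of the equilibrium mean of $\sum\text{rate}\times(\delta F)^2$. The sum runs over allowed jumps, and $\delta F$ is the resulting change of $F$. Write $\Gamma(\eta,X)=\sum(\delta F)^2$, with $\Gamma=0$ if $X$ covers a void. Since the rates are bounded above and below,

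$$c\inf_f\mathcal E(f)\le D\le C\inf_f\mathcal E(f),\qquad\mathcal E(f)=\sum_{X:\,X^1=0}\mu[\Gamma(\eta,X)].\tag{5}$$

Throughout, $\phi$ is small, and $c,C$ are positive constants independent of $\phi$.

Let $q=z/(1+z)$, and let $P$ be the law of independent voids of density $q$. Under $\mu$, given all other sites, a site is void with probability between $cq$ and $Cq$. This probability equals $q$ unless another void lies within distance $R$. Hence $\phi=q(1+O(q))$. We use the scales

$$\xi=q^{-1/(d-1)},\qquad b=\lceil\sqrt\xi\,(\ln\xi)^{3d}\rceil,\qquad\ell\ge\xi(\ln\xi)^2,\qquad s^d\ge b\ln\xi,\tag{6}$$

where $\ell$ and $s$ are the smallest perfect squares satisfying these inequalities. The symbol $\Delta$ denotes any quantity bounded by $C\sqrt\xi(\ln\xi)^C$, and may change from line to line.

*Effect of the interactions.* Consider a box with sides at most $2\ell$, and fix the configuration outside it. Let $w$ be the density of the conditional Gibbs law with respect to $P$. We claim that, for each fixed $p\ge1$,

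$$\|w^{\pm1}\|_{L^p(P)}\le\exp\big(C_p(\ln\xi)^{2d}\big).\tag{7}$$

Indeed, $w=e^{-U}/E_Pe^{-U}$ with $|U|\le CY$. Here $Y$ counts the pairs of voids in the box within distance $R$ of each other, plus the voids within distance $R$ of the exterior. The pairs of sites split into boundedly many families of disjoint pairs. Thus $Y$ is a sum of boundedly many binomial variables, and Hölder's inequality gives

$$E_Pe^{tY}\le\exp\big(C_t(q^2\ell^d+q\ell^{d-1})\big)\le\exp\big(C_t'(\ln\xi)^{2d}\big).$$

The normalization $E_Pe^{-U}$ lies between $1/E_Pe^{CY}$ and $E_Pe^{CY}$, which proves (7).

*Construction of the core.* The core of level 0, called the *seed*, is the cube $[1,s]^d$. The chain lies straight on the sites $(3+i,4,\dots,4)$, $1\le i\le L$. Sites whose coordinates are all multiples of 4 in $[8,s-4]$ are called *pegs*. There are at least $cb\ln\xi$ pegs, and we fix an order on them. The first $k$ pegs are occupied and form a *stack* of height $k$. All other sites of the seed are void.

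For $j=\sqrt s,\dots,\sqrt\ell-1$, we lengthen each of the $d$ sides in turn from $j^2$ to $(j+1)^2$. Each lengthening appends $m=2j+1$ slices of unit thickness in the positive direction and creates one new level. The last level, $N=d(\sqrt\ell-\sqrt s)$, fills $\Lambda=[1,\ell]^d$.

An appended slice is *marked* if it contains a void whose transverse coordinates all lie in $[1,j^2-1]$. A configuration is a *core of level $n$* if, at every level up to $n$, the first and last appended slices are marked and no two consecutive ones are unmarked. Translates of cores are also called cores.

Let $\rho$ be the $P$-probability that the sites of $\Lambda$ outside the seed meet these conditions. If slices are marked independently with probability $u$, the probability $a_m$ of having no two consecutive unmarked slices obeys

$$a_m=ua_{m-1}+u(1-u)a_{m-2},\qquad a_0=a_1=1.$$

Since $\beta^2=u\beta+u(1-u)$ and $\beta\le1$, induction gives $a_m\ge\beta(u)^m$, as in [13]. By Harris's inequality, marking the two end slices reduces this by a factor no smaller than $q^2$. Therefore

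$$\ln\frac1\rho\le2N\ln\frac1q+d\sum_j(2j+1)\,g\big(q(j^2-1)^{d-1}\big)\le B_d\xi+\Delta.\tag{8}$$

For the last step, write $2j+1=(2j-1)+2$. As $g$ decreases, the part with weight $2j-1$ is at most the integral of $g(qt^{d-1})$ over $[(j-1)^2-1,\,j^2-1]$. The remaining parts sum to at most $2\sqrt\ell\,g(q)\le\Delta$.

*Mobility of the core.* Let $\Phi$ be the layer of sites adjacent to one face of a core, and $\Phi'$ the next parallel layer. We define two operations.

- A *flip* reverses the state of a site $y\in\Phi$, and changes the stack height by one so that segments are conserved. It requires an *anchor*, meaning a void other than $y$ in $\Phi\cup\Phi'$.
- A *shift* moves the core, with its chain, one step into $\Phi$, and translates the contents of $\Phi$ to the vacated layer. It requires a void in $\Phi$.

Fix the position of the core, the face and, for a flip, the site. We realize the operation by choosing a path of allowed jumps for each admissible initial state. Its *cost* is at most $\kappa$ if every path has at most $\kappa$ jumps and every state lies on at most $\kappa$ paths.

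**Lemma.** *Suppose the stack height is further than $s^{d-1}+6n$ from both zero and the number of pegs. Then every flip or shift of a level-$n$ core can be realized by jumps within the core and $\Phi$, at cost*

$$\kappa_n\le e^{Cs^d}\ell^{Cn}.\tag{9}$$

*Proof.* A shift in a negative direction is the reverse of a positive one, so we construct only positive shifts.

We begin with the seed. Its outer layer is void, so every jump within $\Phi$ is allowed, and the contents of $\Phi$ can be rearranged freely. Suppose $y$ is occupied and has an anchor. If $\Phi$ contains a void, some segment of $\Phi$ has a void neighbour in $\Phi$. Otherwise, the anchor in $\Phi'$ is adjacent to a segment of $\Phi$. In either case that segment can jump into the seed.

The seed sites that are neither pegs nor chain sites form a connected set of voids. Each of them, and each peg, has at least two neighbours in this set. The segment can therefore walk to the first empty peg. Rearranging $\Phi$ completes the flip. The opposite flip is the reverse path.

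To shift the seed, flip all segments of $\Phi$ onto the stack. Advance each stack segment by one step. Advance the chain segments one at a time, starting from the leading end if the shift is along the chain. These jumps have void neighbours at both ends and keep all bonds within two steps. Then flip the required pattern into the vacated layer, anchored by a site that is to remain void. The seed and $\Phi$ together have at most $e^{Cs^d}$ states, so erasing loops from the paths gives (9) for $n=0$.

Now let a level-$n$ core consist of a level-$(n-1)$ core $K$ followed by $m$ slices, say along axis 1. Call a list of slices *passable* if its first and last members contain voids and no two consecutive members are void-free. The following steps use only flips and shifts of $K$.

(a) *Sliding.* The core $K$ can cross any passable list, slice by slice, in either direction. A slice containing a void is crossed by a shift. If a slice is void-free, both its neighbours in the list contain voids. We flip one of its sites, anchored by the slice ahead. We then shift, and flip the site back, anchored by the slice behind.

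(b) *Changing a site in a slice.* Suppose the list is passable both before and after the change. Then another void lies in the same slice or in the following one. Slide $K$ up to the slice, flip the site, and slide back.

(c) *Flips at level $n$.* We need only that the $m$ slices form a passable list. For either face normal to axis 1, bring $K$ to that face, flip, and return.

For a lateral face, note that $K$ has length $j^2\ge m+2$. It covers the first coordinates $m+1,\dots,j^2$ in every position, and it covers each other coordinate of the larger core in some position. Choose $y'\in\Phi$, different from $y$, with first coordinate in this common range. If $y'$ is occupied, slide $K$ next to the anchor and flip $y'$. Slide $K$ next to $y$ and flip it, anchored by $y'$. Restore $y'$, if necessary, using the original anchor, and slide back.

(d) *Shift along axis 1.* Regard $\Phi$ as an extra slice. It contains a void, so inserting it anywhere leaves the list passable. We move it to the front by $m$ exchanges of neighbouring slices, and then shift $K$ across it.

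Each exchange uses (b). Fix a transverse position and make that site void in both slices. Exchange the states at all other transverse positions, in a fixed order. Finally give the two chosen sites their exchanged values. During the middle phase both slices contain voids. During the first and last phases the voids include those of the initial or the final list, respectively. Every intermediate list is therefore passable.

(e) *Shift along another axis.* Let the core have height $h$ along this axis, so that $\Phi$ lies at height $h+1$. If the part of $\Phi$ above $K$ has no void, create a temporary one there by (c).

Take in turn each line parallel to this axis through the appended slices. Exchange the states at heights $(h+1,h)$, then $(h,h-1)$, and so on down to $(2,1)$. Each nontrivial exchange consists of two changes of type (b) or (c), and we always create the new void first. Changes in $\Phi$ are anchored by the void above $K$. Every marked slice initially has a void at height at most $h-1$. That void rises by only one step, so the list stays passable.

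Now shift $K$. The whole core has moved, and the contents of $\Phi$ lie behind it. Remove the temporary void, if any, by (c), anchored by an original void of $\Phi$.

It remains to bound the cost. Each procedure calls at most $\ell^C$ operations of $K$. At the start of a call, the state is obtained from the initial one by three modifications:

- a permutation of sites, determined by the stage of the procedure and the position of $K$;
- the reversal of at most six sites outside the seed;
- the change of stack height forced by conservation.

The stack condition thus holds at level $n-1$. These data, together with the face and site of the call, take at most $\ell^C$ values. Given the data and a state on the path, there are at most $\kappa_{n-1}$ possible states at the start of the call. Each determines the initial state. Hence $\kappa_n\le\ell^C\kappa_{n-1}$. ∎

The framework gives three conclusions:

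1. On the scale of a core, interactions change the equilibrium density by at most $e^{\Delta}$ in every fixed $L^p$ norm.
2. The core conditions have probability at least $e^{-B_d\xi-\Delta}$.
3. The full core can flip and shift at cost $\kappa_N\le e^{\Delta}$.

**Analysis of the Void Percentage at the Glass Transition**

*Lower bound on $D$.* Draw a background $\eta$ from $\mu$. Independently, draw the contents $v$ of $\Lambda$ outside the seed from $P$ conditioned on the core conditions. Let $V_x$ be the number of voids of $\eta$ in $\Lambda+x$, and put $\bar V=\lfloor q\ell^d\rfloor$.

When $|V_x-\bar V|\le b$, define the state $\Psi_x$ by overwriting $\eta$ in $\Lambda+x$ with the core $v$, using the stack height

$$k_x=k_*+\bar V-V_x.\tag{10}$$

Here $k_*$ is half the number of pegs, rounded down. The stack absorbs the fluctuations in the number of background voids hidden by the core.

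For a lattice edge $(x,x+e)$, put $\Lambda'=(\Lambda+x)\cup(\Lambda+x+e)$. Call the edge *open* if $\Psi_x$ and $\Psi_{x+e}$ are defined and each of the two end slices of $\Lambda'$ contains between 1 and $b$ voids of $\eta$.

Across an open edge, $\Psi_x$ is joined to $\Psi_{x+e}$ by allowed jumps inside $\Lambda'$. First shift the core. Then rewrite the vacated layer to agree with $\eta$, creating the missing voids before removing the surplus ones. This takes at most $2b$ flips, each with an anchor. By conservation, the final stack height is $k_{x+e}$. Between operations the height stays within $2b$ of $k_*$, so the Lemma applies. The path has at most $e^{\Delta}$ jumps.

We next bound the law of the states along this path. For fixed $\eta$, the state at the start of each operation determines $v$. By the Lemma, and because the chain has at most $C\ell^d$ placements, a given void pattern $\sigma$ in $\Lambda'$ is visited for at most $e^{\Delta}$ values of $v$. Such a pattern has at most $s^d+b$ more voids than $v$, on $s^d+\ell^{d-1}$ more sites. Thus $P(v)\le e^{\Delta}P(\sigma)$.

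Condition only on $\eta$ outside $\Lambda'$. Let $\pi_t(\sigma)$ be the probability that the edge is open and that jump number $t$ of the path starts from pattern $\sigma$. Averaging the preceding bounds over $\eta$ inside $\Lambda'$ gives

$$r(\sigma):=\frac{\pi_t(\sigma)}{P(\sigma)}\le\Theta:=\frac{e^{\Delta}}{\rho},\qquad E_Pr\le1.\tag{11}$$

For fixed $p>1$, Hölder's inequality and (7) yield

$$E_P[r^2/w]\le\Theta^{1+1/p}\,\|w^{-1}\|_{L^p(P)}\le e^{\Delta}\rho^{-1-1/p}.\tag{12}$$

Fix a local $f$. The change of $F$ in one jump is at most $\tilde\Gamma^{1/2}$, where $\tilde\Gamma=\sum_{X\subset\Lambda'}\Gamma(\cdot,X)$. Translation invariance gives $\mu[\tilde\Gamma]\le|\Lambda'|\,\mathcal E(f)$. Apply the Cauchy–Schwarz inequality under $\mu$, use (12), and sum over $t$:

$$E\Big[\mathbf 1_{\rm open}\,|F(\Psi_{x+e})-F(\Psi_x)|\Big]\le e^{\Delta}\big(\rho^{-1-1/p}\,\mathcal E(f)\big)^{1/2}.\tag{13}$$

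We now show that the left side cannot be small in every direction. Work in the plane of the first two axes. Call $i\in\mathbb Z^2$ *good* if all edges in the square $\ell i+[0,\ell]^2$ are open, and *bad* otherwise. This depends only on $\eta$ in a box with sides at most $2\ell$. Condition on the exterior of that box.

A given slice is void-free with probability at most $e^{-cq\ell^{d-1}}\le e^{-c(\ln\xi)^2}$. Under $P$, Bernstein's inequality bounds by $e^{-c(\ln\xi)^{4d}}$ the probability that $|V_x-\bar V|>b$, or that a given slice has more than $b$ voids. By (7) with $p=2$, a bound of the same form holds for the conditional Gibbs law. The square has $O(\ell^2)$ edges. Hence $i$ is bad with conditional probability at most $\delta$, where $\delta\to0$ as $q\to0$. The boxes are disjoint for sites $i$ that are congruent modulo 2.

A standard argument [17] now produces many crossings. Suppose an $M\times M$ square of sites $i$ has fewer than $M/2$ disjoint left–right crossings by good sites. By Menger's theorem and planar duality, there is a self-avoiding top–bottom path, with diagonal steps allowed, containing fewer than $M/2$ good sites. Among its first $M$ sites, at least $M/8$ are bad and congruent modulo 2. This has probability at most $M8^M2^M\delta^{M/8}$, which tends to zero as $M\to\infty$ when $q$ is small.

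With probability tending to one, there are thus $M/2$ edge-disjoint paths of open edges, each advancing $\ell(M-1)$ along axis 1. The difference $F(\Psi_x)-x\cdot e_1$ is bounded independently of $M$. The absolute increments of $F$ along these paths therefore sum to at least $(1-o(1))\ell M^2/2$. The region contains at most $2(\ell M)^2$ edges. Taking expectations and letting $M\to\infty$, we find that the left side of (13) is at least $1/(4\ell)$ for $e=e_1$ or $e=e_2$.

Hence $\mathcal E(f)\ge e^{-\Delta}\rho^{1+1/p}$ for every $f$. By (5) and (8),

$$\ln(1/D)\le(1+1/p)B_d\,\xi+\Delta.\tag{14}$$

*Upper bound on $D$.* As in [10], we take a test function from bootstrap percolation. The *closure* of a set of voids is obtained by repeatedly adding each site that has two neighbours in the set. A box is *internally filled* if it is the closure of its own voids. We use two published results.

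- The components of the closure of a finite set are internally filled boxes. An internally filled box with longest side at least an integer $a$ contains one with longest side in $[a,2a]$ [18].
- For each $\varepsilon>0$ there is a constant $A$ such that, with $a=\lceil A\xi\rceil$ and $q$ small, any box with longest side in $[a,2a]$ is internally filled with $P$-probability at most $e^{-(B_d-\varepsilon)\xi}$ [19, Theorem 17]. For $d=2$ and a suitable $a$ of order $\xi\ln\xi$, the bound improves to $e^{-B_2\xi+C\sqrt\xi}$ [20]. Both estimates are restated and applied in [11, Section 2].

Take the closure of the voids in $X^1+[-a,a]^d$. Let $S$ be its component containing $X^1$, or $S=\{X^1\}$ if there is none. Let $F$ be the smallest first coordinate of a point of $S$. This has the form required in (5), with $|f|\le a$.

Let $\mathcal B$ be the event that the larger cube $Q=X^1+[-2a,2a]^d$ contains an internally filled box with longest side in $[a,2a]$. We claim that no jump changes $F$ unless $\mathcal B$ occurs.

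Only jumps touching the smaller cube matter, and their sites and all neighbours lie in $Q$. Before a jump from $x$ to $y$, the site $x$ has two void neighbours. Afterwards, $y$ has two. The closure of the voids in $Q$ is therefore unchanged. Outside $\mathcal B$, all its components have sides shorter than $a$. They are internally filled both before and after the jump, so in both states $S$ can be read from this one closure. If $X^1$ itself jumps, its two positions lie in the same component. This proves the claim.

At most $Ca^d$ jumps can change $F$, each by at most $Ca$. A union bound over boxes, Hölder's inequality and (7) give

$$D\le Ca^{d+2}\mu(\mathcal B)\le\exp\big[-(1-1/p)(B_d-\varepsilon)\xi+\Delta\big].\tag{15}$$

In (14) and (15), let first $q\to0$, and then $p\to\infty$ and $\varepsilon\to0$. Since $\phi=q(1+O(q))$, this proves (4). When $J=0$ we have $w=1$ and $\phi=q$, so the terms $1/p$ can be dropped. The estimate of [20] then gives the refined statement for $d=2$. The Theorem is proved. ∎

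*The transition point.* We regard the system as a glass on the time scale $\tau$ when $D\tau<1$. Inverting (4) gives the final result:

$$\phi_g(\tau)=\left(\frac{B_d}{\ln\tau}\right)^{d-1}.\tag{16}$$

Precisely, there is $\phi_0>0$ such that, for each $\varepsilon>0$ and all large $\tau$, we have $D\tau<1$ when $\phi\le(1-\varepsilon)\phi_g$, and $D\tau>1$ when $(1+\varepsilon)\phi_g\le\phi\le\phi_0$.

For $d=2$, Equation (4) is Doolittle's law with $B=\pi^2/9\approx1.097$. If one assumes the usual linear expansion $\phi=\phi_g+\alpha(T-T_g)$, it becomes the WLF equation with $C_2=\phi_g/\alpha$:

$$\log_{10}\frac{D(T_g)}{D(T)}=-\frac{C_1(T-T_g)}{C_2+T-T_g}+o(C_1),\qquad C_1=\frac{\pi^2}{9\,\phi_g\ln10}=\log_{10}\tau.\tag{17}$$

On the simple cubic lattice the law is instead $\ln(1/D)\sim B_3/\sqrt\phi$. For $\log_{10}\tau=16.7$, Equation (16) gives 2.85% in two dimensions and 0.60% in three. These figures only illustrate the leading term, since we do not control the corrections at such void fractions. Table 1 compares the result with earlier work.

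| Work | Dynamics | Interactions | Result | Status |
|---|---|---|---|---|
| Ren–Xu–Lin [5] | Not specified | Contact energy | Arrest at 2.6% | Approximate |
| Toninelli–Biroli–Fisher [7] | Voids conserved | None | $D$ set by mobile clusters | Heuristic for $D$ |
| Ertul–Shapira [10] | Voids conserved | None | Bounds (1) | Proved |
| Hartarsky–Martinelli–Toninelli [11] | Voids not conserved | None | Exact constant for the emptying time of a site | Proved |
| Present work | Voids conserved | Any of finite range | Exact constant for $D$ | Proved |

Table 1. Results on the dependence of mobility on the void fraction.

Equation (16) has three physical consequences within this class of models. First, the transition is asymptotically an iso-free-volume state, because the couplings, the chain length and the rates all drop out. Second, $\phi_g$ is insensitive to the observation time without being constant. Multiplying $\tau$ by a fixed factor changes it by a vanishing proportion, whereas squaring $\tau$ divides it by $2^{d-1}$. Third, $D$ is positive at every sufficiently small void fraction, so $\phi_g$ does not mark a complete arrest.

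**Conclusion**

We have derived the free-volume law, with its exact constant, from a microscopic dynamics that conserves voids. This closes the gap in (1), confirms the mobile-cluster picture of [7] for diffusion, and extends it to arbitrary finite-range interactions and to a flexible chain. In these models, the structure independence asserted by Flory's conjecture is a theorem, while a fixed critical percentage is replaced by Equation (16).

The result has definite limits. The caging rule is a modelling assumption, and other rules can give other laws. The matrix segments are unlinked, so a melt in which every segment belongs to a chain is not covered. The transition is defined by an equilibrium time scale rather than by a cooling protocol. The Theorem therefore neither confirms nor excludes 2.6% as an empirical value for real polymers.
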